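\documentclass[secthm,seceqn]{elsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\defeq}{\stackrel{\rm{def}}{=}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\PP}{{\bf P}^1}
\newcommand{\Qbar}{\overline{\bf Q}}


\begin{document}
\begin{frontmatter}
\title{Algebraic Solutions of the Lam\'e Equation over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Lam\'e equations with a given degree parameter~$\ell$ that have only algebraic solutions have been counted. We prove finiteness theorems in which $\ell$ is allowed to vary. If $\ell\notin{\bf Z}+1/2$ and the projective monodromy group~$G$ is finite, the $J$-invariant of the underlying elliptic curve has height at most~$C|G|$, where $C$ is an absolute constant. Consequently, only finitely many elliptic curves carry such an equation defined over a number field of bounded degree. In the nonclassical case $2\ell\notin\bf Z$, each curve carries only finitely many such equations besides the harmonic and equianharmonic families of Maier, except possibly when $\ell\in{\bf Z}\pm1/6$ and the curve has potentially multiplicative reduction at every prime above~$3$.
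\end{abstract}
\begin{keyword}
Lam\'e equation \sep finite monodromy \sep algebraic solution \sep Weil height \sep Schlesinger transformation \sep $p$-adic interpolation
\MSC 34M15 \sep 33E10 \sep 11G50 \sep 12H25
\end{keyword}
\end{frontmatter}

\section{Introduction}

The Lam\'e equation is among the simplest Fuchsian equations that are not determined by their local exponents. Its algebraic form, which we denote by $L_{\ell,B}u=0$, is
\begin{equation}
\label{eq:lame}
\Pi u''+\frac12\Pi'u'=Vu,\qquad \Pi\defeq\prod_{i=1}^3(x-e_i),\qquad V\defeq\frac{\ell(\ell+1)x+B}4 .
\end{equation}
The $e_i$ are distinct and, unless stated otherwise, have sum zero. The Weierstrass form is the pullback of~(\ref{eq:lame}) to the elliptic curve $E\colon y^2=4\Pi=4x^3-g_2x-g_3$. We write $J=g_2^3/(g_2^3-27g_3^2)$ and $j=1728J$. Two equations are {\em equivalent\/} if they differ by a rescaling of~$x$ or by $\ell\mapsto-1-\ell$. The equation is {\em algebraic\/} if all its solutions are algebraic functions, which happens iff its projective monodromy group~$G$ is finite.

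One would like to know all $\ell,B,g_2,g_3$ for which this is the case. When $\ell\in{\bf Z}+1/2$, every elliptic curve occurs, by classical work of Brioschi and Halphen. When $\ell\in\bf Z$, the group must be dihedral. For the nonclassical case $2\ell\notin\bf Z$, the possible $G$ and~$\ell$ were found by Baldassarri~\cite{Baldassarri81}, Maier~\cite{Maier04}, and Beukers and van der Waall~\cite{BW04}. Maier also exhibited infinite families with $B=0$ on the harmonic ($J=1$) and equianharmonic ($J=0$) curves. For fixed $\ell\notin{\bf Z}+1/2$ and fixed~$G$ there are finitely many equivalence classes. They were counted by Dahmen~\cite{Dahmen07} and Chen, Kuo and Lin~\cite{CKL21} for integer~$\ell$, and by Chou, Wang and Wu~\cite{CWW24} in general. The counts grow quadratically in~$\ell$.

These enumerations are topological, and do not say which numbers $J$ and~$B$ occur. For instance, they leave open whether infinitely many rational~$J$ occur. The closest arithmetic result known to us is due to Zapponi~\cite{Zapponi04}, who deduced from Merel's theorem that for $\ell=1$, only finitely many algebraic equations have a field of moduli of bounded degree. General height bounds for three-point covers, such as those of~\cite{Javanpeykar14}, grow with the degree of the cover, and hence with~$\ell$.

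We show that the height of~$J$ is bounded independently of~$\ell$ (Theorem~\ref{thm:height}). Hence only finitely many~$J$ occur over number fields of bounded degree, for all $\ell\notin{\bf Z}+1/2$ together (Corollary~\ref{cor:curves}). We then fix the curve and let $\ell$ vary (Theorem~\ref{thm:fixed}). For $\ell$ in ${\bf Z}\pm1/4$, ${\bf Z}\pm1/10$ or ${\bf Z}\pm3/10$, the outcome is that over number fields of bounded degree, the algebraic Lam\'e equations consist of Maier's families and a finite list. For $\ell\in{\bf Z}\pm1/6$ the same holds under a condition at the prime~$3$, which we have not been able to remove. For integer~$\ell$ we prove only the finiteness of the set of curves.

The height bound comes from the product formula, applied to the leading coefficient of a ratio of solutions at infinity. The local estimates use univalent functions and the $p$-adic methods of Dwork and Robba~\cite{DR79}. On a fixed curve, we interpolate the Schlesinger transformation $\ell\mapsto\ell+2$ at a prime dividing the denominator of $\ell+1/2$. This is Skolem's method, in the form developed for algebraic dynamics in~\cite{BGT10,Poonen14}. Kadets and Mangoubi~\cite{KM26} recently applied $2$-adic interpolation to a problem of a similar kind, on common roots of Legendre polynomials.

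\section{Preliminaries}
\label{sec:prelims}

We first recall Klein's pullback theory; see~\cite{BD79,Maier04}. Let $F$ be a second-order Fuchsian operator on~$\PP$ with singular points $e_1,e_2,e_3,\infty$, and with positive nonintegral exponent differences $\theta_1,\theta_2,\theta_3,\theta$. Suppose its projective monodromy group~$G$ is finite and noncyclic. Let $\gamma_1,\gamma_2,\gamma_3,\gamma_\infty\in G$ be the local monodromies, and let $\tau$ be a ratio of independent solutions. Then ${\bf C}(x,\tau)$ is the function field of a $G$-cover $Y\to\PP$, branched at the four singular points.

Composing $\tau$ with the quotient map $\PP\to\PP/G$ gives a rational function $\xi(x)$, by which $F$ is a weak pullback of a hypergeometric operator depending only on~$G$. The function~$\xi$ is unramified outside $\xi^{-1}\{0,1,\infty\}$, and this set contains the singular points. Its degree is
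\begin{equation}
\label{eq:degree}
d=|G|\,(\theta_1+\theta_2+\theta_3+\theta-2)/2,
\end{equation}
which is also the degree of $\tau$ on~$Y$. Three-point covers are defined over~$\Qbar$. So after an affine change of~$x$, and with $G\subset{\it PGL}(2,\Qbar)$, we may assume that $e_i$, $\xi$, $Y$ and~$\tau$ are too.

For the Lam\'e equation, $\theta_i=1/2$ and $\pm\theta=\ell+1/2$. Let $m$ be the denominator of~$\theta$. By \cite[Thm.~3.1]{Maier04}, if the equation is algebraic and $2\ell\notin\bf Z$, then one of the following holds:
\begin{itemize}
\item $m=3$, $\ell\in{\bf Z}\pm1/6$, and $G$ is $S_4$ or~$A_5$;
\item $m=4$, $\ell\in{\bf Z}\pm1/4$, and $G=S_4$;
\item $m=5$, $\ell\in{\bf Z}\pm1/10$ or ${\bf Z}\pm3/10$, and $G=A_5$.
\end{itemize}

\begin{lem}
\label{lem:group}
In these three cases, no conjugate in~$G$ of $\gamma_1$, $\gamma_2$ or~$\gamma_3$ has a fixed point in common with~$\gamma_\infty$. If $m=4$, all four local monodromies are odd permutations.
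\end{lem}
\begin{pf}
The $\gamma_i$ are involutions, and the stabilizer of a fixed point of~$\gamma_\infty$ is cyclic of order~$m$. This settles the cases $m=3,5$. If $m=4$ then $\gamma_\infty$ is odd, so one or three of the~$\gamma_i$ are transpositions. If only one were, the $\gamma_i$ would generate a group of order at most~$8$. Finally, a transposition is not a power of a $4$-cycle. \qed
\end{pf}

Absolute values on a number field~$K$ extend the usual ones on~$\bf Q$. Sums $\sum_v$ over places carry the weights $[K_v:{\bf Q}_v]/[K:{\bf Q}]$. Thus $\sum_v\log|\alpha|_v=0$ for $\alpha\ne0$, and the height of~$\alpha$ is $h(\alpha)=\sum_v\log^+|\alpha|_v$.

At a finite place~$v$ we work over a complete algebraically closed field $\Omega\supset K_v$ with value group ${\bf R}_{>0}$. The Gauss norm of radius~$r$ is written $\|\cdot\|_r$. Put $\delta_v(k)\defeq\min_{1\le i\le k}|i|_v$. By Chebyshev's estimate,
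\begin{equation}
\label{eq:chebyshev}
\sum_{v\ {\rm finite}}\log\delta_v(k)^{-1}=\log{\rm lcm}(1,\dots,k)=O(k).
\end{equation}
We shall use the following theorem of Dwork and Robba~\cite{DR79}; see also~\cite{Lutkebohmert93}.

\begin{thm}
\label{thm:DR}
For each prime~$p$ and integer~$k$ there is a $\rho\in(0,1]$, equal to~$1$ if $p>k$, with the following property. Every finite \'etale cover of degree at most~$k$ of a $p$-adic open disc of radius~$r$ is trivial over the concentric open disc of radius~$\rho r$.
\end{thm}

\begin{lem}
\label{lem:sizeB}
Fix $e_1,e_2,e_3$ in a number field~$K$. There are constants~$C_v$, equal to~$1$ for almost all~$v$, such that every algebraic $L_{\ell,B}$ with $2\ell\notin\bf Z$ and $B\in K$ satisfies $|B|_v\le C_v$ at finite places, and $|B|_v\le C_v(1+|\ell|)^2$ at infinite places.
\end{lem}
\begin{pf}
The normal form of~(\ref{eq:lame}) has potential $Q=V/\Pi+(\Pi'/\Pi)'/4+(\Pi'/\Pi)^2/16$. As it is a pullback by~$\xi$, the function $Q$ is also a linear combination of
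\[
\Bigl(\frac{\xi''}{\xi'}\Bigr)',\quad\Bigl(\frac{\xi''}{\xi'}\Bigr)^2,\quad
\Bigl(\frac{\xi'}{\xi}\Bigr)^2,\quad\Bigl(\frac{\xi'}{\xi-1}\Bigr)^2,\quad\frac{\xi'}{\xi}\cdot\frac{\xi'}{\xi-1},
\]
with rational coefficients that depend only on~$G$. At a finite place, each of these terms has $\|\cdot\|_1\le1$, which gives the first bound. At an infinite place, $|Q|^{1/2}\le C\sum_a|x-a|^{-1}$, where $a$ runs over $O(d)$ points. Integrating over a fixed disc gives the second bound, since $d=O(1+|\ell|)$. \qed
\end{pf}

\section{Key Results}
\label{sec:results}

\begin{thm}
\label{thm:height}
There is an absolute constant~$C$ with the following property. If $L_{\ell,B}u=0$ is algebraic and $\ell\notin{\bf Z}+1/2$, then $J\in\Qbar$ and $h(J)\le C|G|$. In particular, $h(J)\le60\,C$ whenever $2\ell\notin\bf Z$.
\end{thm}

\begin{cor}
\label{cor:curves}
Let $D\ge1$. Only finitely many values of~$J$ occur among the algebraic Lam\'e equations with $\ell\notin{\bf Z}+1/2$ for which $g_2,g_3,B$ lie in a number field of degree at most~$D$.
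\end{cor}

\begin{thm}
\label{thm:fixed}
Fix $g_2,g_3$. All but finitely many of the pairs $\ell,B$ with $2\ell\notin\bf Z$ for which $L_{\ell,B}u=0$ is algebraic satisfy one of the following conditions.
\begin{enumerate}
\item $B=0$, and $J=0$ or $J=1$.
\item $\ell\in{\bf Z}\pm1/6$, and $j$ is nonintegral at every prime of ${\bf Q}(j)$ above~$3$.
\end{enumerate}
\end{thm}

The equations in~(1) are pullbacks of hypergeometric equations by quadratic or cubic maps, so Schwarz's list decides which of them are algebraic. Infinitely many are~\cite[Sec.~3]{Maier04}. We know no infinite family of type~(2). Theorems \ref{thm:height} and~\ref{thm:fixed}, together with Northcott's theorem, give the following.

\begin{cor}
\label{cor:list}
Let $D\ge1$. Up to equivalence, only finitely many algebraic Lam\'e equations with $2\ell\notin\bf Z$ and $[{\bf Q}(J):{\bf Q}]\le D$ satisfy neither (1) nor~(2).
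\end{cor}

The case $\ell\in\bf Z$ of Theorem~\ref{thm:height} and Corollary~\ref{cor:curves} is treated in Section~\ref{sec:weierstrass}, and Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}. The nonclassical case of Theorem~\ref{thm:height} rests on an estimate that applies to other Heun equations as well.

\begin{prop}
\label{prop:heun}
Let $F$ be as in Section~\ref{sec:prelims}. Suppose that no conjugate in~$G$ of $\gamma_1$, $\gamma_2$ or~$\gamma_3$ has a fixed point in common with~$\gamma_\infty$. Then
\[
h\Bigl(\frac{e_1-e_2}{e_1-e_3}\Bigr)\le C_G\,\frac{\theta_1+\theta_2+\theta_3+\theta}{\theta},
\]
where $C_G$ depends only on~$G$.
\end{prop}

\begin{pf}
All implied constants depend only on~$G$. Put $g=|G|$. Fix an embedding $G\subset{\it PGL}(2,\Qbar)$ in which no nontrivial element fixes~$\infty$. A branch of~$\tau$ at $x=\infty$ has an expansion
\[
\tau=a+\kappa x^{-\theta}+\cdots,\qquad\kappa\in\Qbar^{\,*},
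\]
where $a$ is a fixed point of~$\gamma_\infty$. Work over a number field containing all the data, and put $R_v=\max_{i,k}|e_i-e_k|_v$. We shall prove that
\begin{equation}
\label{eq:local}
|\theta\kappa|_v^{-1}R_v^{\,\theta}\le A_v,\qquad\mbox{with}\quad\sum\nolimits_v\log A_v=O(d).
\end{equation}
The product formula then gives $\theta\sum_v\log R_v=O(d)$. The height in the statement is at most $\sum_v\log R_v$, so the proposition will follow from~(\ref{eq:degree}). We drop the subscript~$v$ where no confusion can arise.

{\em Infinite places.} After permuting $0,1,\infty$, we may assume that $\xi(\infty)=0$. Then $\xi=c\kappa^kx^{-k\theta}+\cdots$, where $k$ is the order of the stabilizer of~$a$, and $c\ne0$ belongs to a finite set depending on~$G$. Since $\xi$ is unramified over $0<|\xi|<1$, the function $w=\xi^{1/k\theta}$ maps the component of $\{|\xi|<1\}$ containing~$\infty$ conformally onto the unit disc. This component contains no~$e_i$.

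The inverse map $x=\alpha/w+\alpha_0+\cdots$ is univalent, and $|\alpha|^\theta=|c|^{1/k}|\kappa|$. By Koebe's theorem, the values it omits lie within $2|\alpha|$ of~$\alpha_0$. Hence $R\le4|\alpha|$. As $1/g\le\theta\le d$, we get~(\ref{eq:local}) with $\log A_v=O(d)$.

{\em Finite places.} By the ultrametric inequality, some $e_i$ is at distance~$R$ from both of the others. Translate it to $x=0$. Let $\rho$ be the $g$th power of the constant that Theorem~\ref{thm:DR} provides for covers of degree~$g$. Extracting a $g$th root of~$x$ removes the ramification of~$Y$ at $0$ and at~$\infty$. So every branch of~$\tau$ is a meromorphic function of~$x^{1/g}$ on $|x|<\rho R$, and of~$x^{-1/g}$ on $|x|>R/\rho$.

Let $b$ be the value at $x=0$ of a branch of~$\tau$, and let $b^*$ be the other fixed point of the stabilizer of~$b$. Define functions on~$Y$ by
\[
\tau_0=\frac{\tau-b}{\tau-b^*},\qquad U=\frac{\tau_0}{\tau_0'}=\frac{(\tau-b)(\tau-b^*)}{(b-b^*)\,\tau'} .
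\]
Let $\mu(r)$ be the least value of $\|U\|$, as $\|\cdot\|$ runs over the extensions of $\|\cdot\|_r$ to~$\Omega(Y)$. We estimate $\mu$ for small~$r$, for large~$r$, and in between.

First let $r<\rho R$. On the chosen branch, $\tau_0$ is $x^{\theta_i}$ times a meromorphic function of~$x$ on $|x|<\rho R$, which has at most $d$ zeros and $d$~poles. For all but finitely many~$r$, we therefore have $\tau_0=cx^{\theta_i+n}(1+\varepsilon)$ near $|x|=r$. Here $n$ is an integer of ordinary size at most~$d$, and $\varepsilon$ is a Laurent series with $\|\varepsilon\|_r<1$. The coefficient of $x^{\theta_i+n}$ in $x\tau_0'$ shows that $\|x\tau_0'\|_r\ge|\theta_i+n|_v\|\tau_0\|_r$. Since $g(\theta_i+n)$ is a nonzero integer of size at most~$2gd$,
\begin{equation}
\label{eq:inner}
\mu(r)\le r/\delta_v(2gd).
\end{equation}

Next let $r>R/\rho$. The branches of~$U$ at infinity are obtained by replacing $\tau$ by~$\gamma\tau$, with $\gamma\in G$. By hypothesis, $\gamma(a)$ is never $b$ or~$b^*$. So each branch has leading term $c\,(\theta\kappa)^{-1}x^{\theta+1}$, where $c$ belongs to a finite subset of~$\Qbar^{\,*}$ depending only on~$G$. Let $c_v$ be the least absolute value of an element of this subset. The function~$U$ has no pole over an ordinary point of~$F$, so its expansions converge on $R/\rho<|x|<\infty$. Hence
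\begin{equation}
\label{eq:outer}
\mu(r)\ge c_v\,|\theta\kappa|^{-1}r^{\theta+1}.
\end{equation}

Finally, $1/U=(d\tau_0/\tau_0)/dx$ has at most $d_1\defeq2d+3g$ poles on~$Y$. The elementary symmetric functions~$s_k$ of its conjugates are thus rational functions of~$x$ of degree at most~$d_1$. Moreover $\mu(r)^{-1}=\max_k\|s_k\|_r^{1/k}$. So $\log\mu$ is a continuous piecewise linear function of $\log r$, with slopes between $-d_1$ and~$d_1$. In particular, $\mu(R/\rho)\le\rho^{-2d_1}\mu(\rho R)$.

Combining this with (\ref{eq:inner}) and~(\ref{eq:outer}), we may take $A_v=c_v^{-1}\rho^{-2d_1}\delta_v(2gd)^{-1}$. Since $\rho=1$ at all primes greater than~$g$, the estimate~(\ref{eq:chebyshev}) completes the proof of~(\ref{eq:local}). \qed
\end{pf}

If $2\ell\notin\bf Z$, Lemma~\ref{lem:group} supplies the hypothesis of the proposition. Also $\theta>1/2$ by~(\ref{eq:degree}), and $J$ is a fixed rational function of $(e_1-e_2)/(e_1-e_3)$. This proves the nonclassical case of Theorem~\ref{thm:height}. That case of Corollary~\ref{cor:curves} follows by Northcott's theorem.

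\section{The Weierstrass Form}
\label{sec:weierstrass}

Suppose now that $L_{n,B}u=0$ is algebraic, with $n\ge0$ an integer. The hypothesis of Proposition~\ref{prop:heun} can fail, and we work on~$E$ instead. The following description is classical (cf.~\cite{BW04,Dahmen07}).

The local monodromy at the origin~$O$ of~$E$ is trivial. So the monodromy group of the Weierstrass form is a finite abelian subgroup of ${\it SL}(2,{\bf C})$, and is diagonal in some basis $u_+,u_-$. The ratio $f=u_+/u_-$ has multipliers generating a cyclic group of some order $N\le|G|$. It is a rational function on the corresponding \'etale cover $\psi\colon E'\to E$. Translation by a nonzero element of $\ker\psi$ multiplies~$f$ by an $N$th root of unity $\zeta\ne1$.

The function~$f$ has local degree $2n+1$ at the points above~$O$, and is unramified elsewhere. Hence $\deg f=nN$ and $n\ge1$. Its critical values form one orbit under the $N$th roots of unity, and there are at least three of them because $E'$ has genus~$1$. So $N\ge3$, and we can arrange that $f^N(O)=1$. The function $f^N$ on~$E$ is then a three-point cover, and all the data may be taken over~$\Qbar$.

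Since $N\ge3$, the involution of~$E$ exchanges the lines spanned by $u_+$ and~$u_-$. Thus $u_+u_-$ is a polynomial in~$x$. For any Weierstrass model of~$E$, with invariant differential~$dz$, it follows that
\begin{equation}
\label{eq:omega}
\frac{df}f=\frac{c\,dz}{\Phi(x)}=(cz^{2n}+\cdots)\,dz,
\end{equation}
where $\Phi$ is monic of degree~$n$, and $x=z^{-2}+\cdots$ is the coordinate of that model.

\begin{prop}
\label{prop:dihedral}
In this situation $h(j)=O(N)$, with an absolute implied constant.
\end{prop}

\begin{pf}
At each place~$v$ we choose a model (see~\cite{Silverman94}). If $v$ is finite and $|j|_v\le1$, it is a model with good reduction. Otherwise it is the Tate model, with parameter~$q$ and $dz=du/u$. At infinite places we take $|q|\le e^{-\pi\sqrt3}$. Let $c_v$ and~$\Delta_v$ be the constant in~(\ref{eq:omega}) and the discriminant for this model, and put $t_v=\log^+|j|_v$.

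Then $\log|\Delta_v|^{-1}$ equals $t_v$ at finite places, and $t_v+O(1)$ at infinite ones. The number $c^{12}/\Delta^{2n+1}$ does not depend on the model, so the product formula gives
\begin{equation}
\label{eq:product}
\frac{2n+1}{12}\,h(j)=\sum\nolimits_v\log|c_v|^{-1}+O(n).
\end{equation}

{\em Infinite places.} As before, $w=(f^N-1)^{1/(2n+1)}$ maps a neighborhood of~$O$ in~$E$ conformally onto the unit disc. The inverse map lifts to a univalent function $z=\alpha w+\cdots$ that omits the period~$2\pi i$. By Koebe's theorem $|\alpha|\le8\pi$. Therefore $|c_v|^{-1}=N|\alpha|^{2n+1}/(2n+1)\le N(8\pi)^{2n+1}$.

{\em Finite places.} Put $\delta=\delta_v(nN)$. Let $\|\cdot\|$ be the Gauss norm on~$\Omega(E')$ attached to the reduction of its model or, in the Tate case, to any circle $|u|=r$. Let $\partial$ be the derivation dual to the invariant differential of that model. We claim that
\begin{equation}
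\label{eq:derivative}
\|\partial f\|\ge\delta\,\|f-\alpha\|\qquad\mbox{for some $\alpha\in\Omega$.}
\end{equation}
Expand $f=\sum f_kt^k$ on a smooth residue disc $|t|<1$ free of poles, where the supremum norm equals~$\|\cdot\|$. Since $f-f_0$ has at most $nN$ zeros there, $\sup_{k\ge1}|f_k|$ is attained at some $k\le nN$. This gives~(\ref{eq:derivative}) with $\alpha=f_0$.

In the Tate case, $\psi$ is induced up to sign by $u\mapsto u^a$, where $q'^{\,a}=q^b$ and $ab=N$. Let $S$ be the set of finite Tate places at which $a=1$.

Suppose that $v\notin S$, and use the norm attached to the reduction. Some nonzero element of $\ker\psi$ preserves it, so $\|f-\alpha\|=\|\zeta f-\alpha\|$ for some $\zeta\ne1$. It follows that $\|f-\alpha\|\ge|1-\zeta|\,\|f\|\ge|N|\,\|f\|$. Now $\psi^*dz$ is an integral multiple of the differential of~$E'$, and $\|\Phi(x)\|\ge1$. So (\ref{eq:omega}) and~(\ref{eq:derivative}) yield
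\begin{equation}
\label{eq:notS}
|c_v|\ge\|\partial f/f\|\ge\delta|N|.
\end{equation}

Suppose that $v\in S$. Then $f$ is a meromorphic function of~$u$ with $f(qu)=\zeta f(u)$ and $\zeta\ne1$. For $\alpha\in\Omega^*$, let $I_\alpha$ be the set of $r\in[|q|,1]$ such that $\|f-\alpha\|_r<|N\alpha|$. These sets are open, and any two are equal or disjoint. None contains both endpoints, since this would force $|1-\zeta|<|N|$. By connectedness, some~$r$ lies in none of them. For this~$r$, (\ref{eq:derivative}) gives $\|\partial f/f\|_r\ge\delta|N|$.

In the Laurent expansion of the Tate coordinate~$x$ on $|q|<|u|<1$, the coefficients of $u$ and~$u^{-1}$ are $1/(1-q)$ and $q/(1-q)$. So $\|x-\beta\|_r\ge|q|^{1/2}$ for every $\beta\in\Omega$ and every $r\in[|q|,1]$. Hence $\|\Phi(x)\|_r\ge|q|^{n/2}$, and
\begin{equation}
\label{eq:inS}
|c_v|\ge\delta|N|\,e^{-nt_v/2}.
\end{equation}

Put $H=\sum_{v\in S}t_v$. Substituting the local estimates in~(\ref{eq:product}), and using~(\ref{eq:chebyshev}), we obtain
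\begin{equation}
\label{eq:almost}
\frac{2n+1}{12}\,h(j)\le\frac n2\,H+O(nN).
\end{equation}
It remains to bound~$H$. Let $j'$ be the invariant of~$E'$. Then $\log^+|j'|_v=Nt_v$ for $v\in S$. At the other finite places $\log^+|j'|_v\ge t_v/N$, and at infinite places the same holds up to~$O(1)$. On the other hand, $h(j')\le h(j)+9.204+12\log N$ by \cite[Thm.~1.1]{Pazuki19}. Thus
\[
NH+(h(j)-H)/N\le h(j)+O(\log N).
\]
This gives $H\le h(j)/(N+1)+O(1)\le h(j)/4+O(1)$. By~(\ref{eq:almost}), $n\,h(j)/24=O(nN)$. \qed
\end{pf}

This completes the proof of Theorem~\ref{thm:height}. To finish that of Corollary~\ref{cor:curves}, we bound~$N$ as Zapponi~\cite{Zapponi04} did for $n=1$. The equation determines $df/f$ up to sign. So if $g_2,g_3,B\in K$, the divisor of residues of $df/f$ is defined over an extension of~$K$ of degree at most~$2$. Its class is a point of~$E$ of order exactly~$N$. By Merel's theorem~\cite{Merel96}, the order of a torsion point of an elliptic curve over a number field is bounded in terms of the degree of the field. So $N$ is bounded in terms of~$D$, and Northcott's theorem applies.

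\section{A Fixed Elliptic Curve}
\label{sec:fixed}

We now prove Theorem~\ref{thm:fixed}. We may assume that the $e_i$ are algebraic. From here on $\theta$ may have either sign, and $\ell=\theta-1/2$.

Let $\cE(\theta,B)$ be the logarithmic connection on $\cO\oplus\cO(2)$ whose horizontal sections are the vectors $(u,\Pi u')$, with $u$ a solution of~(\ref{eq:lame}). Its exponents are $0,1/2$ at each~$e_i$, and $1/4\pm\theta/2$ at infinity.

Conversely, take an irreducible logarithmic connection on $\cO\oplus\cO(2)$ with these exponents. It induces a nonzero map $\cO(2)\to\cO\otimes\Omega^1(e_1+e_2+e_3+\infty)\cong\cO(2)$, which must be an isomorphism. We can therefore change the second coordinate to~$\Pi u'$, where $u$ is the first. We call this {\em companion form}. It shows that the connection is $\cE(\theta,B)$ for a unique~$B$, and that $B$ lies in any field over which the connection and the~$e_i$ are defined.

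The Schlesinger transformation~$\sigma$ is defined as follows. Choose one of the two eigenvalues of the residue at~$\infty$. Pass to the subsheaf of sections whose value at~$\infty$ lies in the corresponding eigenline. Do this a second time with the same eigenvalue, and then tensor with~$\cO(\infty)$. This preserves the monodromy and the degree, and shifts the two exponents at~$\infty$ by $+1$ and~$-1$. We make the choice that replaces $\theta$ by $\theta+2$. The other choice gives~$\sigma^{-1}$.

Suppose Theorem~\ref{thm:fixed} is false. Then there is an infinite set~$\cS$ of algebraic equations with $2\ell\notin\bf Z$ that satisfy neither (1) nor~(2). Their linear monodromy groups are generated by three reflections of order~$2$, with projective image $S_4$ or~$A_5$. Only finitely many representations arise in this way, so we may assume that all members of~$\cS$ have the same one.

Fix a member $\cE_0=\cE(\theta_0,B_0)$. With suitable signs, every member has $\theta=\theta_0+2n$ for some $n\in\bf Z$. A logarithmic connection with nonresonant exponents is determined by its monodromy and its exponents~\cite{Deligne70}. So this member is $\sigma^n\cE_0$. Changing the sign of~$\theta_0$ if necessary, we may assume that infinitely many of these~$n$ are positive.

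Let $p$ be the prime dividing~$m$, and let $K$ be a sufficiently large number field. Choose a place $v$ of~$K$ above~$p$, such that $|j|_v\le1$ if $p=3$. Let $\cO_v$ be the valuation ring of~$K_v$, with uniformizer~$\varpi$. Congruences are modulo~$\varpi$ unless stated otherwise. Put $\lambda=1/\theta_0$. Then $\lambda/2\equiv0$, even when $p=2$.

\begin{lem}
\label{lem:model}
After an affine change of~$x$, a gauge transformation, and a twist by a logarithmic connection of rank one, $\cE_0$ takes the form
\begin{equation}
\label{eq:system}
\lambda\Pi\,{\bf y}'=\left(\begin{array}{cc}0&1\\ W&-T\end{array}\right){\bf y}.
\end{equation}
Here $\Pi,T,W\in\cO_v[x]$, the polynomial~$T$ is quadratic with leading coefficient $1-2\lambda$, and $\deg W\le1$. Moreover, $W\not\equiv0$.
\end{lem}

\begin{pf}
For a quadratic polynomial~$H$, put
\[
{\bf y}=(u,\ \lambda\Pi u'-Hu)\exp\Bigl(-\int H\,dx/\lambda\Pi\Bigr).
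\]
This vector satisfies~(\ref{eq:system}), with
\begin{equation}
\label{eq:TW}
T=2H-\lambda\Pi'/2,\qquad W=\lambda^2\Pi V-\lambda\Pi H'+\lambda\Pi'H/2-H^2 .
\end{equation}
Give $H$ the leading coefficient $1/2-\lambda/4$. Then $T$ has leading coefficient $1-2\lambda$, and $W$ has no $x^4$ term. The other two coefficients of~$H$ enter the $x^3$ and $x^2$ terms of~$W$ with factors $\lambda-1$ and $2\lambda-1$, respectively. So they can be chosen to make $\deg W\le1$. From~(\ref{eq:TW}) we get
\begin{equation}
\label{eq:disc}
T^2+4W+2\lambda\Pi T'=\lambda^2\bigl(4\Pi V+\Pi'^2/4-\Pi\Pi''\bigr).
\end{equation}

Number the $e_i$ so that $e_2,e_3$ are $v$-adically closest, and translate $e_2$ to~$0$. The substitution $x\mapsto\alpha x$ replaces $\Pi,T,W$ by $\alpha^{-3}\Pi(\alpha x)$, $\alpha^{-2}T(\alpha x)$, $\alpha^{-4}W(\alpha x)$. Take $|\alpha|_v$ as small as possible subject to all three being integral. Then the congruences $\Pi\equiv x^3$, $T\equiv x^2$, $W\equiv0$ do not all hold.

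Suppose that $W\equiv0$. By~(\ref{eq:disc}), $b=\lambda^2B_0$ is integral and $T^2\equiv\Pi\cdot(x+b)$. If $\Pi\equiv x^3$, this forces $T\equiv x^2$, which was excluded. So $e_1$ is a unit, and we rescale to make $e_1=1$. The congruence now forces $e_3\equiv0$ and $T\equiv x(x-1)$. If $p=3$, this contradicts $|j|_v\le1$.

It remains to treat $m=4$ and $m=5$. Let $X$ be the affinoid $|x|=|x-1|=1$ over~$\Omega$. The Riccati equation of~(\ref{eq:system}) is $\lambda\Pi s'+s^2+Ts=W$. Since $T$ is a unit on~$X$, and $\lambda$ and~$W$ are small, the contraction principle gives two solutions $s_+,s_-$ analytic on~$X$, whose reductions are $0$ and~$-T$.

Let $\tilde X$ be a component of the preimage of~$X$ in~$Y$, and let $\Gamma\subset G$ be its stabilizer. Some M\"obius transform~$\tilde\tau$ of~$\tau$ satisfies
\[
\tilde\tau'/\tilde\tau=\theta_0(s_+-s_-)/\Pi
\]
on a small disc in~$\tilde X$, and hence on all of~$\tilde X$. So $\Gamma$ multiplies $\tilde\tau$ by constants, and is cyclic of some order~$k$. The function $w=\tilde\tau^k$ is a unit on~$X$. As $\|w'/w\|_1\le1$, we have $|k\theta_0|_v\le1$. The orders of the elements of $S_4$ and~$A_5$ then leave only $k=m$. Thus $w'/w$ has reduction $m\theta_0/x$, and
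\[
w=c\,x^a(x-1)^{a'}(1+\varepsilon),\qquad\|\varepsilon\|_1<1,\quad p\nmid a,\quad p\mid a'.
\]

Let $m=4$. By Lemma~\ref{lem:group}, the double cover $Y/A_4$ is given by $\sqrt\Pi$. A generator of~$\Gamma$ is odd, so it changes the signs of both $\sqrt\Pi$ and~$\tilde\tau^2$. Hence $w/\Pi$ is a square on~$X$. But its reduction has odd order $a-2$ at $x=0$, a contradiction.

Let $m=5$. We construct an auxiliary cover by patching, in the manner of Raynaud~\cite{Raynaud99}. The function $\tilde x=x(1+\varepsilon)^{1/a}$ defines an automorphism of~$X$ that reduces to the identity, and $\tilde X$ is the Kummer cover given by~$\tilde x^{a/5}$. Glue the affinoids
\[
X_1=\{|x|=1\},\qquad X_2=\PP\setminus\{|\tilde x-1|<1\}
\]
along~$X$. The result is a proper curve with reduction~$\PP$, so it is a projective line. Over~$X_1$ take the cover~$Y$, whose only branch point there is~$e_1$. Over~$X_2$ take the $G$-cover induced from the Kummer cover, which is branched at $\tilde x=0,\infty$ with mutually inverse inertia generators.

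These two covers agree over~$X$. By rigid GAGA they define an algebraic $A_5$-cover of the line, possibly disconnected, with three branch points. A $5$-cycle is conjugate to its inverse in~$A_5$. So some involution in~$A_5$ is a product of two conjugate $5$-cycles. We may realize $A_5$ as a rotation group in which these are rotations through~$72^\circ$. Their product is then a rotation through at most~$144^\circ$, and is not an involution. \qed
\end{pf}

\begin{lem}
\label{lem:interpolate}
There is an arithmetic progression $n=n_0+Mk$, $k\ge0$, containing infinitely many members of~$\cS$, on which $\sigma^n\cE_0\cong\cE(\theta_0+2n,B(k))$. Here $B(k)\in K$ is given by a power series in~$k$ over~$K_v$ that converges on the closed unit disc.
\end{lem}

\begin{pf}
Regard~(\ref{eq:system}) as a bundle~$\cE$ on the projective line over~$\cO_v$ with a $\lambda$-connection. This is an $\cO_v$-linear map $\nabla\colon\cE\to\cE\otimes\Omega^1(\{\Pi=0\}+\infty)$ such that $\nabla(fs)=f\nabla s+\lambda s\otimes df$. The two eigenvalues of its residue at~$\infty$ differ by~$1$, and each step in the definition of~$\sigma$ changes them by multiples of~$\lambda$. So they remain distinct modulo~$\varpi$. It follows that $\sigma^{\pm1}$ are defined on such objects over any complete noetherian local $\cO_v$-algebra, and commute with base change. They also commute with the twist in Lemma~\ref{lem:model}.

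The reduction of $\sigma^n\cE$ is a Higgs bundle of degree~$2$ with characteristic polynomial $Z^2+TZ-W$. This polynomial is geometrically irreducible modulo~$\varpi$, because there $\deg T=2$, $\deg W\le1$ and $W\ne0$. Consequently the reduction has only scalar endomorphisms. Its underlying bundle is $\cO(1)^2$ or $\cO\oplus\cO(2)$, since a line subbundle of degree greater than~$2$ would be invariant.

There are finitely many such Higgs bundles over the finite residue field. As $\sigma$ is invertible, the sequence of reductions is periodic, with some period~$M_0$. Choose a class modulo~$M_0$ that contains infinitely many positive members of~$\cS$, and let $n_1$ be one of them. By semicontinuity, the reduction of $\sigma^{n_1}\cE$ has underlying bundle $\cO\oplus\cO(2)$.

Because its endomorphisms are scalar, this reduction has a universal deformation over a complete noetherian local $\cO_v$-algebra~$\cR$, by Schlessinger's criterion~\cite{Schlessinger68}. The deformation is algebraic by Grothendieck's existence theorem. The operation $\sigma^{M_0}$ induces an automorphism of~$\cR$. The objects $\sigma^{n_1+M_0i}\cE$ are classified by points $P_i\colon\cR\to\cO_v$, which form an orbit of this automorphism.

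Choose a minimal presentation $\cO_v[[t_1,\dots,t_s]]\to\cR$, and lift the automorphism to an automorphism~$\Psi$ of the power series ring. Choose $a$ with $|\varpi^a|_v<|p|_v^{1/(p-1)}$. By finiteness of $\cO_v/\varpi^{2a}$, some iterate $\Psi^{M_1}$ fixes every~$P_i$ modulo~$\varpi^{2a}$, and has Jacobian matrix there congruent to the identity modulo~$\varpi^a$. In the coordinates $t=P_i+\varpi^at'$, this iterate is congruent to the identity modulo~$\varpi^a$. Poonen's theorem~\cite{Poonen14} states that the $k$th iterate of such a map is given by power series converging on the closed unit polydisc in $t'$ and~$k$. Hence for each $\varphi\in\cR$ and each~$i$, the function $k\mapsto\varphi(P_{i+M_1k})$ is analytic on the closed unit disc. Fix an~$i$ for which this progression contains infinitely many members of~$\cS$.

Since $H^1(\cO\oplus\cO(2))=0$, the universal bundle is an extension of $\cO(2)$ by~$\cO$. Let $\varphi\in H^1(\PP_\cR,\cO(-2))=\cR$ be its class. At a point~$P$, the bundle over~$K_v$ is $\cO\oplus\cO(2)$ iff $\varphi(P)=0$. Thus $\varphi(P_{i+M_1k})$ vanishes for infinitely many~$k$. By Strassmann's theorem it vanishes for all~$k$. So every $\sigma^n\cE_0$ on the progression is a Lam\'e connection, and it is defined over~$K$.

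Over $\cR/(\varphi)$ the extension splits. The map $\cO(2)\to\cO(2)$ induced by~$\nabla$ is a unit, by irreducibility of the reduction. So $\nabla$ has a companion form with coefficients in $\cR/(\varphi)$. At $P_{i+M_1k}$, this form is given by~(\ref{eq:TW}), with the same $\lambda$ and~$H$ but with the new~$V$. Therefore $V$, and with it~$B(k)$, is analytic in~$k$. \qed
\end{pf}

We return to a coordinate in which $e_1+e_2+e_3=0$. This does not affect the analyticity of~$B(k)$. All the equations on the progression are algebraic, since they have the same monodromy. Their Weierstrass forms are
\begin{equation}
\label{eq:weier}
\partial^2u=[\ell(\ell+1)x+B]\,u,\qquad\partial\defeq y\,d/dx .
\end{equation}

\begin{lem}
\label{lem:polynomial}
On the progression, $B=\beta\,\ell(\ell+1)$ for a constant~$\beta$.
\end{lem}

\begin{pf}
Fix integers $r>2[K:{\bf Q}]$ and $k\ge0$. Let $\Delta_a\in K$ be the $r$th finite difference of~$B$ at~$k$, with step~$p^a$. By analyticity, $|\Delta_a|_v=O(p^{-ar})$. By Lemma~\ref{lem:sizeB}, $\Delta_a$ is $O(p^{2a})$ at infinite places, bounded at the other finite places, and integral outside a fixed finite set of places. The product formula shows that $\Delta_a=0$ for large~$a$.

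Dividing by $p^{ar}$ and letting $a\to\infty$, we find that $B^{(r)}(k)=0$ for every~$k\ge0$. So $B$ is a polynomial in~$k$, and hence in~$\ell$, with coefficients in~$K$. Its degree is at most~$2$, by Lemma~\ref{lem:sizeB} again.

It remains to show that this polynomial vanishes at $\ell=0$ and $\ell=-1$. Suppose its value~$B_*$ at one of these points~$\ell_*$ is nonzero. Take a large prime~$p'$ that splits completely in $K(\sqrt{B_*})$, and embed this field in~${\bf Q}_{p'}$. Choose $\ell$ on the progression with $\ell\equiv\ell_*\pmod{p'}$.

Expand a nonzero solution of~(\ref{eq:weier}) at the point $(e_1,0)$ as a power series in~$y$ over~${\bf Q}_{p'}$. It converges on the open unit disc by Theorem~\ref{thm:DR}. Being algebraic, it has finitely many zeros there. It can therefore be scaled to have a nonzero reduction $\bar u\in{\bf F}_{p'}[[y]]$, which satisfies $\partial^2\bar u=B_*\bar u$. Thus $\partial\bar u\ne0$, and
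\[
\partial^{p'}\bar u=B_*^{(p'-1)/2}\partial\bar u=\partial\bar u .
\]
But $\partial^{p'}=A\,\partial$ modulo~$p'$, where the Hasse invariant~$A$ is congruent to $1-|E({\bf F}_{p'})|$. So $p'$ divides $|E({\bf F}_{p'})|$, and Hasse's bound gives $|E({\bf F}_{p'})|=p'$. This is impossible, since $E$ has rational points of order~$2$. \qed
\end{pf}

\begin{lem}
\label{lem:wkb}
In Lemma~\ref{lem:polynomial}, $\beta=0$ and $g_2g_3=0$.
\end{lem}

\begin{pf}
The transformation $\sigma^M$ changes a bundle only at~$\infty$, and only by a bounded amount. So for each~$\theta$ on the progression there is a nonzero map $u\mapsto P_1u+P_2\Pi u'$ that takes solutions for~$\theta$ to solutions for $\theta+2M$. Here $P_1,P_2$ are polynomials in~$x$ of bounded degree. This property is a finite linear system in their coefficients, with entries in~$K[\theta]$. The system has a nonzero solution for infinitely many~$\theta$, so it has one over~$K(\theta)$.

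Put $Q=x+\beta$ and ${\mathcal F}=\Qbar(x,y,\sqrt Q)$. The Riccati equation $\partial S+S^2=(\theta^2-1/4)Q$ has a unique solution
\[
S(\theta)=\theta\sqrt Q+S_0+S_1\theta^{-1}+\cdots\in{\mathcal F}((\theta^{-1})).
\]
Its first coefficients are $S_0=-\partial Q/(4Q)$ and
\[
S_1=-\frac{\sqrt Q}8+\frac{\partial^2Q}{8\,Q^{3/2}}-\frac{5\,(\partial Q)^2}{32\,Q^{5/2}} .
\]
The series $\phi=P_1+P_2\Pi S/y$ is nonzero, because $\sqrt Q/y$ is not rational in~$x$. Then $S+\partial\phi/\phi$ solves the Riccati equation for $\theta+2M$. By uniqueness,
\[
S(\theta+2M)-S(\theta)=\partial\phi/\phi .
\]
Write $\phi=\theta^i\phi_0\exp(\phi_1\theta^{-1}+\phi_2\theta^{-2}+\cdots)$, with all $\phi_k\in\mathcal F$. Comparing the coefficients of~$\theta^{-2}$ gives $-2MS_1=\partial\phi_2$. So $S_1\in\partial\mathcal F$.

Modulo $\partial\mathcal F$, the term $(\partial Q)^2Q^{-5/2}$ equals $\frac23(\partial^2Q)Q^{-3/2}$. Also $\partial^2Q=6x^2-g_2/2$. Hence $S_1$ equals, modulo $\partial\mathcal F$,
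\[
-\frac\beta4\,Q^{-1/2}+\frac{12\beta^2-g_2}{96}\,Q^{-3/2}.
\]
Multiply by $96\,dx/y$ and take the trace to the curve $w^2=(x+\beta)(4x^3-g_2x-g_3)$. We find that on this curve, the differential
\[
\eta=\Bigl(-24\beta+\frac{12\beta^2-g_2}{x+\beta}\Bigr)\frac{dx}w
\]
is exact.

If $-\beta$ is not one of the~$e_i$, the curve has genus~$1$. The differential~$\eta$ has at most one pole, of order at most~$2$. Its primitive then has at most one simple pole, and is constant. So $\eta=0$, i.e., $\beta=g_2=0$.

If $-\beta=e_1$, put $w_1^2=(e_1-e_2)(e_1-e_3)$, so that $12\beta^2-g_2=4w_1^2$. The residues of~$\eta$ at the two points above $x=e_1$ are $\pm9e_1/w_1$. They must vanish, so $e_1=0$, i.e., $\beta=g_3=0$. \qed
\end{pf}

By Lemmas \ref{lem:polynomial} and~\ref{lem:wkb}, every equation on the progression has $B=0$ and $J\in\{0,1\}$. But the progression contains members of~$\cS$, and these do not satisfy condition~(1). This contradiction proves Theorem~\ref{thm:fixed}.

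\end{document}
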